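\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\sE}{\mathsf E}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\ep}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Mixing time and spectral gap for mean-field oscillations]
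{Phase diffusion, mixing time and spectral gap for mean-field diffusions
with periodic or degenerate stationary limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ weakly interacting diffusions on a closed manifold whose
McKean--Vlasov equation has a linearly stable limit cycle or, more generally, a
linearly stable manifold of periodic or stationary solutions. We assume no
symmetry, reversibility or smallness. We prove that on the time scale $N$ the
system reduces to an explicit elliptic diffusion on this manifold. The reduction
holds weakly, with error $O(1/N)$ for exponentially long times, in total
variation for the whole configuration, and for the spectrum. For a limit cycle
of frequency $\omega$, the slow eigenvalues are
$in\omega+(inv-Dn^2)/N+O(N^{-2})$, with explicit $v$ and $D>0$. Under a global
attraction condition, the spectral gap is therefore $D/N+O(N^{-2})$, and the
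system mixes in time of order $N$ with an explicit profile.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $d$, and let
$\cP$ be the set of probability measures on $M$. Let $K$ be a smooth kernel with
$K(x,y)\in T_xM$, and put $b[\mu](x)=\int K(x,y)\mu(dy)$. An external drift may
be included in $K$. For $x\in M^N$, write $\mu^x=\frac1N\sum_i\delta_{x_i}$. We
consider the diffusion $X_t=(X^1_t,\dots,X^N_t)$ on $M^N$ with generator
\begin{equation}\label{gen}
L_N=\sum_{i=1}^N\big(\Delta_i+b[\mu^x](x_i)\cdot\nabla_i\big),
\end{equation}
semigroup $P_t$ and unique invariant law $\Pi_N$. On bounded time intervals, the
empirical measure $\mu^N_t=\mu^{X_t}$ is approximated by the semiflow $S_t$ of
the McKean--Vlasov equation
\begin{equation}\label{MV}
\partial_t\mu=V(\mu):=\Delta\mu-\dv(b[\mu]\mu),
\end{equation}
see \cite{Sz}.

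Equation \eqref{MV} can have stable periodic solutions \cite{Sc,GPPP}, which
describe collective rhythms of coupled oscillators. It can also have a continuum
of stable stationary solutions, as happens when a continuous symmetry is broken.
Since the particle system is ergodic, it must eventually forget its position
along such a family. Physicists have long predicted that this happens by
diffusion of the phase, in a time proportional to $N$ \cite{PR}, and that the
slow eigenvalues near a limit cycle are given by a weak noise expansion
\cite{Ga}. The problem is to prove this for a general kernel. Does the phase
diffuse, and is this diffusion what determines the mixing time and the spectral
gap of \eqref{gen}?

For small noise in finite dimension, diffusion of the phase is well understood
\cite{Ka,GPS}. For particle systems it has been proved for special models.
Bertini, Giacomin and Poquet \cite{BGP} treated the reversible Kuramoto model.
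Lu\c con and Poquet \cite{LP} treated limit cycles for particles in
$\mathbb R^d$ with linear attraction and a small internal drift. Both results
give convergence in law of the phase on time intervals of length $O(N)$, without
a rate. Delarue and Tse \cite{DT} obtained a uniform-in-time weak error $O(1/N)$
for the Kuramoto model, for rotation invariant observables, which do not see the
phase. Becker and Menegaki \cite{BM} showed that the reversible mean-field
$O(n)$ model has a gap of order $1/N$ at low temperature. Recent work on general
kernels concerns confinement near a stable equilibrium \cite{CC}, or reversible
systems modulo rotations \cite{Ba}. To our knowledge, the asymptotics of the gap
and of the mixing time were not known for a general limit cycle.

We answer these questions under linear stability alone for the dynamics in the
basin of attraction. With a global attraction condition in addition, we answer
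them for the full system.

The first tool is a corrector, which solves a Poisson equation on the space of
measures. This is the perturbed test function method of \cite{PSV}. Correctors
with a measure argument were used for slow-fast McKean--Vlasov equations in
\cite{RSX}, and test functions transported by $S_t$ were used in \cite{DT}. Weak
estimates do not by themselves control mixing or the spectrum, because the
system has $N$ labelled particles and is not reversible. The main step is to
show that a bounded function of the configuration, once propagated for a time
$\ep N$, depends only on the phase. We use the corrector to prove a local limit
theorem for the phase down to the scale $N^{-1/2}$. At that scale we couple all
the particles, at a cost in relative entropy that is bounded in $N$.

Section 2 states the results, and Sections 3, 4 and 5 prove the three theorems.
Section 6 gives examples. The Appendix proves a deterministic criterion for
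global attraction. Throughout, $c$ and $C$ denote positive constants that do not
depend on $N$ or on time, and that may vary between occurrences.

\section{Notations and main results}

Fix an integer $s>d/2+2$. Let $H=H^{-s}(M)$, with norm $\|\cdot\|$, and let
$H_0$ be the subspace of distributions of mass zero. Maps are considered on the
affine space of distributions of mass one, so their derivatives act on $H_0$.
The set $\cP$ is compact in $H^{-r}$ for every $r>d/2$, and $x\mapsto\delta_x$
is a $C^2$ map into $H$. For $C^2$ functions $F,F'$ and $\mu\in\cP$, set
$VF(\mu)=DF(\mu)V(\mu)$ and
\[
AF(\mu)=\int\operatorname{tr}D^2F(\mu)(\nabla\delta_x,\nabla\delta_x)\,\mu(dx),
\qquad
G(F,F')(\mu)=\int DF(\mu)\nabla\delta_x\cdot DF'(\mu)\nabla\delta_x\,\mu(dx).
\]
We identify $F$ with the function $x\mapsto F(\mu^x)$. The chain rule gives
\begin{equation}\label{chain}
L_NF=VF+\frac1NAF,\qquad
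L_N\varphi(F)=\varphi'(F)L_NF+\frac1N\varphi''(F)G(F,F).
\end{equation}
The distance $\|\cdot\|_{\TV}$ between probability measures is normalized to lie
in $[0,1]$.

\medskip\noindent\textbf{A1} (Linear stability).
\emph{There are $\tau>0$ and a compact connected smooth submanifold
$\Sigma\subset\cP$ of $H$, of dimension $k\ge1$, such that $S_t\Sigma=\Sigma$
for all $t\geq0$ and $S_\tau z=z$ for all $z\in\Sigma$. For each $z\in\Sigma$,
the number $1$ is an eigenvalue of $DS_\tau(z)$ on $H_0$ of algebraic
multiplicity $k$, and the rest of the spectrum lies in the open unit disc.}

\medskip\noindent\textbf{A2} (Global attraction).
\emph{For every neighbourhood $O$ of $\Sigma$ in $\cP$ and every $\ep>0$,}
\[
\lim_{N\to\infty}\ \sup_{x\in M^N}
\PP_x\big(\mu^N_t\notin O\text{ for all }t\le\ep N\big)=0.
\]

Assumption A1 covers a limit cycle whose nontrivial Floquet multipliers lie in
the open unit disc. It also covers a normally stable manifold of stationary
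solutions, with any $\tau$. Assumption A2 is used only for statements about the
whole state space. It can be checked on \eqref{MV} as follows.

\begin{proposition}\label{crit}
Assume A1, and suppose that there are finitely many stationary solutions
$e_1,\dots,e_J\in\cP$ with the following properties.
\begin{enumerate}
\item Every solution in $\cP$ converges to $\Sigma$ or to some $e_j$.
\item On $H_0$, each $DV(e_j)$ has an eigenvalue with positive real part and
none with zero real part.
\item If a nonconstant solution in $\cP$ tends to $e_i$ as $t\to-\infty$ and to
$e_j$ as $t\to+\infty$, then $j<i$.
\end{enumerate}
Then A2 holds.
\end{proposition}

Let $\cB=\{\mu\in\cP:\dist(S_t\mu,\Sigma)\to0\}$ be the basin of $\Sigma$. The
\emph{phase} of $\mu\in\cB$ is $\pi\mu=\lim_nS_{n\tau}\mu\in\Sigma$.
Lemma \ref{phase} shows that this limit exists and is smooth in $\mu$. We extend
$\pi$ by a constant to $\cP\setminus\cB$. On $\Sigma$ the semiflow is a periodic
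flow, and we write $e^{tV}f=f\circ S_t$ for $t\in\mathbb R$. We fix a Riemannian
metric on $\Sigma$ that is invariant under this flow. For
$f\in C^\infty(\Sigma)$, define
\begin{equation}\label{defA}
\cA f(z)=\frac1\tau\int_0^\tau A(f\circ S_{-t}\circ\pi)(S_tz)\,dt.
\end{equation}
By Lemma \ref{poisson}, $\cA$ is the generator of an elliptic diffusion on
$\Sigma$, and it commutes with $e^{tV}$. Let $m$ be its invariant probability
measure, and put $Q^N_t=e^{tV}e^{t\cA/N}$.

Our first result describes the empirical measure.

\begin{theorem}\label{weak}
Assume A1, and let $\cK\subset\cB$ be compact.

(i) There are $c,C>0$ such that, for $F\in C^5_b(H)$, $\mu=\mu^x\in\cK$ and
$0\le t\le e^{cN}$,
\[
\Big|\EE_xF(\mu^N_t)-Q^N_t(F|_\Sigma)(\pi\mu)
-\big[F(S_t\mu)-F(S_t\pi\mu)\big]\Big|\le\frac CN\|F\|_{C^5_b}.
\]
The term in square brackets decays exponentially in $t$.

(ii) If $\mu^N_0\to\mu\in\cB$, then $(S_{-Nt}\pi\mu^N_{Nt})_{t\ge0}$ converges
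in law to the diffusion with generator $\cA$ started at $\pi\mu$.
\end{theorem}

The second result says that, in total variation, the configuration remembers
nothing except its phase. For a law $\xi$ on $M^N$, let $\hat\xi$ be its image
under $x\mapsto\pi\mu^x$.

\begin{theorem}\label{mix}
Assume A1, and fix $t>0$.

(i) Let $\cK\subset\cB$ be compact. Let $\xi_N,\xi'_N$ be laws on $M^N$ under
which $\mu^x\in\cK$ with probability tending to one. Then
\[
\|\xi_NP_{Nt}-\xi'_NP_{Nt}\|_{\TV}
-\|\hat\xi_Ne^{t\cA}-\hat\xi'_Ne^{t\cA}\|_{\TV}\longrightarrow0.
\]

(ii) If A2 also holds, then $\hat\Pi_N\to m$ weakly, and
\[
\sup_{x\in M^N}\|P_{Nt}(x,\cdot)-\Pi_N\|_{\TV}\longrightarrow
\mathbf d(t):=\sup_{z\in\Sigma}\|\delta_ze^{t\cA}-m\|_{\TV}.
\]
\end{theorem}

The function $\mathbf d$ decreases continuously from $1$ to $0$. Under A2, the
mixing time is therefore of order $N$, and there is no cutoff.

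For the third result, take $\Lambda>0$ such that no eigenvalue of $\cA$ has real
part $-\Lambda$. Let $\cF$ be the sum of the generalized eigenspaces of $\cA$
for the eigenvalues with real part above $-\Lambda$. This space has finite
dimension $m_0$. The operator $V$ preserves $\cF$ and is diagonalizable on it,
with eigenvalues in $i\omega\mathbb Z$, where $\omega=2\pi/\tau$. So the
eigenvalues of $V+\cA/N$ on $\cF$ are of the form $in_j\omega+a_j/N$,
$1\le j\le m_0$, where the $n_j$ are integers and the $a_j$ are the eigenvalues
of $\cA$ on $\cF$. Let $p$ be the size of the largest Jordan block of $\cA$ on
$\cF$.

\begin{theorem}\label{spec}
Assume A1. Let $U$ be an open neighbourhood of $\Sigma$ in $\cP$ whose closure
lies in $\cB$, and let $L_N^U$ be the generator of the process killed when
$\mu^N_t$ leaves $U$. If A2 holds, we also allow $U=\cP$, so that $L^U_N=L_N$.
For large $N$, the operator $L^U_N$ has exactly $m_0$ eigenvalues with real part
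above $-\Lambda/N$, counted with algebraic multiplicity. They can be labelled so
that
\[
\lambda_j=in_j\omega+\frac{a_j}N+O(N^{-1-1/p}).
\]
\end{theorem}

Suppose now that $\Sigma$ is a limit cycle of minimal period $\tau$. Identify it
with $\mathbb R/2\pi\mathbb Z$ so that $S_t\theta=\theta+\omega t$, and write
$\Theta$ for $\pi$ in this coordinate. Then \eqref{defA} becomes
\[
\cA=v\partial_\theta+D\partial_\theta^2,\qquad
v=\frac1{2\pi}\int_\Sigma A\Theta\,d\theta,\qquad
D=\frac1{2\pi}\int_\Sigma G(\Theta,\Theta)\,d\theta>0.
\]
In this case $p=1$, and the theorems give the following.

\begin{corollary}\label{cycle}
For a limit cycle satisfying A1, the slow eigenvalues of $L^U_N$ are simple and
equal to $in\omega+(inv-Dn^2)/N+O(N^{-2})$, $n\in\mathbb Z$. If A2 also holds,
the spectral gap of $L_N$ is $D/N+O(N^{-2})$, and
\[
\lim_{N\to\infty}\sup_x\|P_{Nt}(x,\cdot)-\Pi_N\|_{\TV}
=\frac1{2\pi}\int_0^{2\pi}
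\Big|\sum_{n\ge1}e^{-Dn^2t}\cos n\theta\Big|\,d\theta .
\]
\end{corollary}

\begin{remark}
We use that $M$ is compact, $K$ is smooth and the noise is elliptic. Thus the
model of \cite{LP}, which lives on $\mathbb R^d$, is not literally a special
case. Quasi-periodic invariant tori are not covered by A1.
\end{remark}

\section{Proof of Theorem \ref{weak}}

We assume A1 in Sections 3--5. Multiplication by a smooth vector field $\beta$
is bounded on $H$, so the usual energy estimate gives
\begin{equation}\label{energy}
\langle y,\Delta y-\dv(\beta y)\rangle_H\le C\|y\|^2,\qquad
\langle\mu-\nu,V(\mu)-V(\nu)\rangle_H\le C_0\|\mu-\nu\|^2.
\end{equation}
Here $y$ is a finite signed measure, $\beta\in b[\cP]$, and $\mu,\nu\in\cP$.

\subsection{The phase map}

\begin{lemma}\label{phase}
Let $r\in\{s,2s\}$. The map $\pi$ is defined and smooth on a neighbourhood of
$\cB$ in $H^{-r}$, and $\pi S_t=S_t\pi$. There is $\lambda>0$ such that every
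compact subset of $\cB$ has a neighbourhood on which, for each $j\ge0$,
\begin{equation}\label{decay}
\|D^j(S_t-S_t\pi)\|\le C_je^{-\lambda t},\qquad t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The nonlinearity in \eqref{MV} is a bounded quadratic map from $H^{-r}$ to
$H^{-r-1}$. By the contraction argument for mild solutions, for $t$ in a bounded
interval the maps $S_t$ are holomorphic and bounded on a complex neighbourhood
of $\cP$ in $H^{-r}$; see \cite[Section 3.4]{He}. The operator $DS_\tau(z)$ is
smoothing, so its nonzero spectrum does not depend on $r$.

Fix $z\in\Sigma$ and split the complexified space of mass zero as
$T_z\Sigma\oplus Y$, where $Y$ is the stable subspace of $DS_\tau(z)$. Choose a
norm in which $DS_\tau(z)$ is a strict contraction on $Y$. By the implicit
function theorem, the $Y$-component of the equation
$S_\tau(z+\zeta+w)=z+\zeta+w$ has a unique small solution $w=w(\zeta)\in Y$,
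holomorphic in $\zeta\in T_z\Sigma$. For real $\zeta$ this graph is a piece of
$\Sigma$, so the other component of the equation holds as well. By analyticity,
it holds for small complex $\zeta$.

In the coordinates $(\zeta,u)\mapsto z+\zeta+w(\zeta)+u$, the map $S_\tau$
therefore takes the form
\[
(\zeta,u)\mapsto(\zeta+g(\zeta,u),h(\zeta,u)),\qquad
|g|\le C|u|,\quad |h|\le\varrho|u|,\quad\varrho<1.
\]
Its iterates converge uniformly, at a geometric rate, on a complex ball around
$z$. Cauchy's estimates give \eqref{decay} on a smaller ball. Finally, cover
$\Sigma$ by finitely many such balls, and compose with $S_{n\tau}$ to reach any
point of $\cB$.
\end{proof}

We use the two values of $r$ as follows. The map $x\mapsto\nabla\delta_x$ is of
class $C^s$ into $H^{-2s}$. So if $F,F'$ are smooth on an open subset of
$H^{-2s}$, then $AF$ and $G(F,F')$ extend to smooth functions on its
intersection with $H$.

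\subsection{A-priori estimates}

\begin{lemma}\label{lyap}
There is a smooth function $W$ on $\cB$ that vanishes on $\Sigma$, satisfies
$W(\mu)\ge\|\mu-\pi\mu\|^2$, and has compact sublevel sets
$\cK_\ell=\{W\le\ell\}$. Put $W=\infty$ on $\cP\setminus\cB$ and
$\sigma_\ell=\inf\{t:W(\mu^N_t)\ge\ell\}$. For $0<\ell'<\ell$, there are $c,C$
such that
\begin{align}
\EE_x[W(\mu^N_t);\,t<\sigma_\ell]&\le\ell e^{-ct}+C/N
&&\text{if }\mu^x\in\cK_\ell,\label{moment}\\
\PP_x(\sigma_\ell\le t)&\le C(1+t)e^{-cN}
&&\text{if }\mu^x\in\cK_{\ell'}.\label{exit}
\end{align}
\end{lemma}

\begin{proof}
Let $\rho_t=S_t-S_t\pi$ and
\[
W=\|\rho_0\|^2+(2C_0+1)\int_0^\infty\|\rho_t\|^2dt.
\]
By \eqref{energy}, $V\|\rho_0\|^2\le2C_0\|\rho_0\|^2$. Since
$\rho_t\circ S_h=\rho_{t+h}$, it follows that $VW\le-\|\rho_0\|^2$.

Choose $\delta>0$ such that the closed $\delta$-neighbourhood of $\Sigma$ in
$\cP$ lies in $\cB$. If $W(\mu)\le\ell$, then $S_t\mu$ enters this neighbourhood
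before a time that depends only on $\ell$. This property passes to limits, so
$\cK_\ell$ is compact.

Since $\rho_t$ vanishes on $\Sigma$, estimate \eqref{decay} gives
$\|\rho_t\|\le Ce^{-\lambda t}\|\rho_0\|$ on $\cK_\ell$. Hence
$W+\|DW\|^2\le C\|\rho_0\|^2$ there, and by \eqref{chain},
\[
L_NW\le-cW+C/N,\qquad G(W,W)\le CW\qquad\text{on }\cK_\ell.
\]
The first inequality gives \eqref{moment}. For small $a>0$, the two together
give
\[
L_Ne^{aNW}\le a\,e^{aNW}(C-\tfrac c2NW)\le C'.
\]
Thus $e^{aN\ell}\,\PP_x(\sigma_\ell\le t)\le e^{aN\ell'}+C't$, which is
\eqref{exit}.
\end{proof}

\subsection{The Poisson equation}

For a function $f$ on $\Sigma$, write $|f|_j=\|df\|_{C^{j-1}}$.

\begin{lemma}\label{poisson}
The operator $\cA$ is elliptic, has smooth coefficients, annihilates constants
and commutes with $e^{tV}$. There is a linear map $\Phi$ from $C^\infty(\Sigma)$
to smooth functions on $\cB$ such that
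\begin{equation}\label{PE}
V\Phi f-\Phi Vf=(\cA f)\circ\pi-A(f\circ\pi).
\end{equation}
On each $\cK_\ell$, we have $|\Phi f|\le C|f|_2$ and $|A\Phi f|\le C|f|_4$.
Consequently, $J_Nf=f\circ\pi+\Phi f/N$ satisfies
\begin{equation}\label{inter}
|L_NJ_Nf-J_N(V+\cA/N)f|\le CN^{-2}|f|_4\qquad\text{on }\cK_\ell.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Put $\pi_t=S_{-t}\pi$ and $g_f(t,\mu)=A(f\circ\pi_t)(S_t\mu)$.
Embed $\Sigma$ in a Euclidean space with coordinates $h_a$. Let $Z_a$ be the
tangential projections of the coordinate vector fields, so that
$df=\sum_a(Z_af)\,dh_a$. The chain rule gives
\[
A(f\circ\pi_t)=\sum_a(Z_af)\circ\pi_t\ A(h_a\circ\pi_t)
+\sum_{a,a'}(Z_{a'}Z_af)\circ\pi_t\ G(h_a\circ\pi_t,h_{a'}\circ\pi_t).
\]
Since $\pi_tS_t=\pi$, we obtain
\begin{equation}\label{struct}
g_f(t,\mu)=\sum_I(Z_If)(\pi\mu)\,c_I(t,S_t\mu),
\end{equation}
where $I$ runs over multi-indices of length one or two. The functions $c_I$ do
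not depend on $f$, are $\tau$-periodic in $t$, and are smooth on a neighbourhood
of $\cB$ in $H$.

For $z\in\Sigma$, the function $g_f(\cdot,z)$ is periodic with mean $\cA f(z)$.
So $\cA$ is a second order operator with smooth coefficients and $\cA1=0$. The
identity
\begin{equation}\label{shift}
g_{e^{-hV}f}(t,S_h\mu)=g_f(t+h,\mu)
\end{equation}
shows that $\cA$ commutes with $e^{hV}$.

The symbol of $\cA$ at $df(z)$ is the mean of the nonnegative continuous
function $t\mapsto G(f\circ\pi_t,f\circ\pi_t)(S_tz)$. The measure $z=S_\tau z$
has a positive density. So if the symbol vanishes, then
$D(f\circ\pi)(z)\nabla\delta_x=0$ for all $x$. The differences
$\delta_x-\delta_y$ span a dense subspace of $H_0$, so $D(f\circ\pi)(z)=0$.
Since $\pi$ is the identity on $\Sigma$, this forces $df(z)=0$. Hence $\cA$ is
elliptic.

\textbf{Step 2.} Define
\[
\Phi f(\mu)=\int_0^\infty\big[g_f(t,\mu)-g_f(t,\pi\mu)\big]dt
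-\frac1\tau\int_0^\tau t\,\big[g_f(t,\pi\mu)-\cA f(\pi\mu)\big]dt.
\]
By \eqref{decay}, the function $c_I(t,S_t\mu)-c_I(t,S_t\pi\mu)$ and its
derivatives in $\mu$ decay exponentially in $t$. So \eqref{struct} gives
$\Phi f=\sum_I\phi_I\cdot(Z_If)\circ\pi$, with smooth functions $\phi_I$ that do
not depend on $f$. This proves the two bounds.

By \eqref{shift}, the value of $\Phi e^{-hV}f$ at $S_h\mu$ is obtained from the
formula for $\Phi f(\mu)$ by replacing $g_f(t,\cdot)$ with $g_f(t+h,\cdot)$.
Differentiate at $h=0$, integrating by parts in the second integral. This gives
\[
(V\Phi f-\Phi Vf)(\mu)=-\big[g_f(0,\mu)-g_f(0,\pi\mu)\big]
-\big[g_f(0,\pi\mu)-\cA f(\pi\mu)\big],
\]
which is \eqref{PE}. Finally, \eqref{chain} and \eqref{PE} give
\[
L_NJ_Nf-J_N(V+\cA/N)f=N^{-2}(A\Phi f-\Phi\cA f).\qedhere
\]
\end{proof}

Since $\cA$ is elliptic and $\Sigma$ is closed and connected, $\delta_ze^{r\cA}$
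converges to $m$ exponentially fast, and the standard parabolic estimates
\begin{equation}\label{schauder}
|e^{r\cA}g|_j\le C_jr^{-j/2}e^{-cr}\|g\|_\infty,\qquad
|e^{r\cA}f|_4\le Ce^{-cr}\|f\|_{C^5}
\end{equation}
hold for $r>0$. By uniqueness, $m$ is invariant under $S_t$.

\begin{proposition}\label{local}
For each $\ell$ there are $c,C$ such that, for $\mu^x\in\cK_\ell$ and
$t\le e^{cN}$, the error $\mathcal E(f)=|\EE_xf(\pi\mu^N_t)-Q^N_tf(\pi\mu^x)|$
satisfies
\begin{equation}\label{two}
\mathcal E(f)\le\frac CN\|f\|_{C^5},\qquad
\mathcal E(e^{h\cA}g)\le\frac C{Nh}\|g\|_\infty\quad(0<h\le1).
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be smooth and $u_r=Q^N_rf$. The flow on $\Sigma$ is periodic, so
$|u_r|_j\le C|e^{r\cA/N}f|_j$. Apply It\^o's formula to $J_Nu_{t-r}(\mu^N_r)$,
stopped at $\sigma_{\ell+1}$. By \eqref{inter}, its drift is at most
$CN^{-2}|u_{t-r}|_4$ in absolute value. By \eqref{exit}, the probability of
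stopping before $t$ is $O(1/N)$ if $c$ is small. Therefore
\[
\mathcal E(f)\le\frac CN\Big(\|f\|_\infty+\sup_{r\ge0}|e^{r\cA}f|_2
+\int_0^\infty|e^{r\cA}f|_4\,dr\Big).
\]
Both bounds now follow from \eqref{schauder}, and from approximation if $f$ is
only $C^5$.
\end{proof}

The second bound in \eqref{two} is the local limit theorem. It remains useful
down to $h$ of order $1/N$, that is, down to distances of order $N^{-1/2}$ on
$\Sigma$.

\subsection{The proof of Theorem \ref{weak}}

Choose $\ell$ with $\cK\subset\cK_\ell$, and let $\sigma=\sigma_{\ell+1}$.

(i) Put $F_t=F\circ S_t-F\circ S_t\pi$. Then $\partial_tF_t=VF_t$, and
\eqref{decay} gives $|F_t|+|AF_t|\le Ce^{-\lambda t}\|F\|_{C^3_b}$ on
$\cK_{\ell+1}$. Apply It\^o's formula to $F_{t-r}(\mu^N_r)$, stopped at
$\sigma$. With \eqref{exit}, this yields
\[
|\EE_x(F-F\circ\pi)(\mu^N_t)-F_t(\mu)|\le C\|F\|_{C^3_b}/N.
\]
Add the first bound in \eqref{two} for $f=F|_\Sigma$.

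(ii) Let $\zeta_t=S_{-Nt}\pi\mu^N_{Nt}$ and $f\in C^\infty(\Sigma)$. By
\eqref{inter},
\[
(\partial_r+L_N)J_Ne^{-rV}f=N^{-1}(\cA f)\circ S_{-r}\pi+O(N^{-2}).
\]
So, until time $\sigma/N$, the process $f(\zeta_t)-\int_0^t\cA f(\zeta_r)dr$
differs from a martingale by $O((1+t)/N)$. By \eqref{exit},
$\sigma/N\to\infty$ in probability. Hence $\zeta$ is tight
\cite[Theorems 3.9.1 and 3.9.4]{EK}, and every limit solves the martingale
problem for $\cA$, which is well posed. \qed

\section{Proof of Theorem \ref{mix}}

Write $d_t(x,y)=\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\TV}$, which is nonincreasing in
$t$. For any coupling $(X',Y')$ of $P_t(x,\cdot)$ and $P_t(y,\cdot)$, we have
$d_{t+t'}(x,y)\le\EE\,d_{t'}(X',Y')$.

\subsection{Coupling the particles}

The next lemma holds for every smooth kernel. It combines a particle-by-particle
mirror coupling \cite{Ke,Cr,Eb} with a Girsanov correction, as in the
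generalized couplings of \cite{HMS}. That a mean-field change of drift can have
bounded entropy cost is familiar from \cite{BZ,La}.

\begin{lemma}\label{couple}
For every $R>0$ there is $c_R>0$ such that, if $\|\mu^x-\mu^y\|\le RN^{-1/2}$,
then
\[
d_t(x,y)\le1-c_R+CNe^{-ct}\qquad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $X$ start from $x$, and put $b_t=b[\mu^{X_t}]$. We
construct particles $Y^i$, starting from $y_i$, which have the same drift field
$b_t$ as the $X^i$. Different pairs $(X^i,Y^i)$ use independent Brownian
motions. Once $X^i$ and $Y^i$ meet, they move together.

Fix $r_0>0$ with $2r_0$ less than the injectivity radius. Consider a pair that
has not met by an integer time $n$. It uses independent noises on
$[n,n+\frac12]$. If its distance is then less than $r_0$, it uses the mirror
coupling of \cite{Ke,Cr} until the distance hits $0$ or $2r_0$, or until time
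$n+1$. At all other times it uses independent noises.

The drift is bounded. So by Girsanov's theorem, the distance at time $n+\frac12$
is less than $r_0$ with conditional probability bounded below. Under the mirror
coupling, the distance is a semimartingale with drift at most $C$ and quadratic
variation $8\,dt$. Thus the pair meets in $[n,n+1]$ with conditional probability
bounded below, uniformly in $N$. If $\alpha_t$ is the fraction of pairs that
have not met by time $t$, then
\begin{equation}\label{frac}
\EE\alpha_t\le Ce^{-ct},\qquad\PP(X_t\ne Y_t)\le CNe^{-ct}.
\end{equation}

\textbf{Step 2.} The difference $\nu_t=\mu^{X_t}-\mu^{Y_t}$ solves the linear
equation
\[
d\nu_t=\big(\Delta\nu_t-\dv(b_t\nu_t)\big)dt+d\mathcal M_t,
\]
where $\mathcal M$ is an $H_0$-valued martingale. Pairs that have met do not
contribute to $\mathcal M$, so the trace of its bracket grows at rate at most
$C\alpha_t/N$.

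Let $\Gamma(t,r)$ be the propagator of this equation without the martingale, for
the realized drift. With deterministic constants,
\begin{equation}\label{prop}
\|\Gamma(t,r)\nu\|\le Ce^{-c(t-r)}\|\nu\|,\qquad\nu\in H_0.
\end{equation}
Indeed, the fields $b_t$ are bounded in every $C^j$ norm. So $\Gamma(t,r)$ is
uniformly bounded on $H$ for $t-r\le1$, and $\Gamma(r+1,r)$ maps $H$ boundedly
into $L^1$. Its kernel is bounded below, so it is a strict contraction on $L^1$
functions of mean zero. Since $L^1\subset H$, this proves \eqref{prop}.

For $t\in[n,n+1]$, put $\eta^n_t=\nu_t-\Gamma(t,n)\nu_n$. This process is
adapted, solves the same equation as $\nu$, and vanishes at time $n$. It\^o's
formula, \eqref{energy} and \eqref{frac} give
$\EE\|\eta^n_t\|^2\le Ce^{-cn}/N$. We also have the pathwise identity
\[
\nu_t=\Gamma(t,0)\nu_0+\sum_{j<n}\Gamma(t,j+1)\eta^j_{j+1}+\eta^n_t.
\]
By \eqref{prop} and Minkowski's inequality,
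$\EE\|\nu_t\|^2\le Ce^{-ct}(1+R^2)/N$.

\textbf{Step 3.} The noises driving the $Y^i$ are independent Brownian motions.
The drift of $Y^i$ differs from $b[\mu^{Y_t}](Y^i_t)$ by the bounded adapted
term $b[\nu_t](Y^i_t)$. By Girsanov's theorem, the relative entropy of the law
of $Y_t$ with respect to $P_t(y,\cdot)$ is at most
\[
\frac N4\int_0^t\EE\|b[\nu_r]\|_\infty^2\,dr\le C(1+R^2).
\]
Two laws with relative entropy $\mathcal H$ are at total variation distance at
most $1-\frac12e^{-\mathcal H}$ \cite[Lemma 2.6]{Ts}. Together with
\eqref{frac}, this proves the lemma.
\end{proof}

\subsection{Loss of memory at a given phase}

Fix $\ell>0$, and define
\[
\gamma(\ep,\delta)=\limsup_{N\to\infty}\ \sup\big\{d_{\ep N}(x,y):
\mu^x,\mu^y\in\cK_\ell,\ \dist(\pi\mu^x,\pi\mu^y)\le\delta\big\},
\]
and $\gamma(\ep)=\lim_{\delta\to0}\gamma(\ep,\delta)$.

\begin{proposition}\label{equi}
We have $\gamma(\ep)=0$ for every $\ep>0$.
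\end{proposition}

\begin{proof}
\textbf{Step 1.} We show that there is $c_*>0$ such that
$\gamma(2\ep)\le1-2c_*$ for all $\ep\in(0,1]$. It is essential that $c_*$ does
not depend on $\ep$.

Let $t=\ep N$ and $h=R/N$, and take $x,y$ as in the definition of
$\gamma(2\ep,\delta)$. Let $X_t$ have law $P_t(x,\cdot)$. Obtain $Z\in\Sigma$ by
running the $\cA$-diffusion for time $h$ from $\pi\mu^{X_t}$. Define $(Y_t,Z')$
in the same way from $y$. By \eqref{two} and \eqref{schauder},
\[
\|\mathrm{Law}(Z)-\mathrm{Law}(Z')\|_{\TV}\le C/R+C\delta/\sqrt\ep.
\]
Choose $R$, independent of $\ep$, and then $\delta$ so that this is at most
$1/4$. We can then couple $(X_t,Z)$ and $(Y_t,Z')$ so that $Z=Z'$ with
probability at least $3/4$.

We have $\EE\dist(Z,\pi\mu^{X_t})^2\le CR/N$. For large $N$, Lemma \ref{lyap}
gives $\EE\|\mu^{X_t}-\pi\mu^{X_t}\|^2\le C/N$. The same bounds hold for $Y_t$.
By Markov's inequality, there is $R'$ independent of $\ep$ such that
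$\|\mu^{X_t}-\mu^{Y_t}\|\le R'N^{-1/2}$ with probability at least $1/2$. Apply
Lemma \ref{couple} for a further time $\ep N$. This gives
$\gamma(2\ep,\delta)\le1-c_{R'}/2$, so we may take $c_*=c_{R'}/4$.

\textbf{Step 2.} Fix $\ep,\delta>0$. By the first bound in \eqref{two}, there is
$\ep'\le\min(1,\ep/2)$ with the following property. For large $N$ and
$\mu^x\in\cK_\ell$, the phase at time $t=2\ep'N$ lies within $\delta$ of
$S_t\pi\mu^x$ with probability at least $1-\delta$. By Lemma \ref{lyap}, we also
have $\mu^N_t\in\cK_\ell$ with probability tending to one, uniformly in such
$x$.

By Step 1, there is $\delta'\le\delta$ such that $d_t(x,y)\le1-c_*$ for large
$N$, whenever $\mu^x,\mu^y\in\cK_\ell$ have phases within $\delta'$. Take a
maximal coupling $(X',Y')$ at time $t$. Then $\PP(X'\ne Y')\le1-c_*$. Outside an
event of probability $2\delta+o(1)$, both empirical measures lie in $\cK_\ell$
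and their phases are within $3\delta$. Therefore
\[
\gamma(2\ep)\le\gamma(2\ep,\delta')\le(1-c_*)\gamma(\ep,3\delta)+2\delta.
\]
Letting $\delta\to0$ gives $\gamma(2\ep)\le(1-c_*)\gamma(\ep)$ for every
$\ep>0$. Hence $\gamma(\ep)\le(1-c_*)^n\gamma(2^{-n}\ep)\le(1-c_*)^n$ for all
$n$.
\end{proof}

From now on, let $h_N=N^{-1/2}$. For a bounded function $f$ on $M^N$, define a
continuous function on $\Sigma$ by
$\sR_\ep f(z)=\int P_{\ep N}f\,dz^{\otimes N}$.

\begin{lemma}\label{factor}
For all $\ell,\ep>0$,
\[
\sup_{\|f\|_\infty\le1}\ \sup_{\mu^x\in\cK_\ell}
\big|P_{\ep N}f(x)-(e^{h_N\cA}\sR_\ep f)(\pi\mu^x)\big|\longrightarrow0.
\]
\end{lemma}

\begin{proof}
The second term is the mean of $P_{\ep N}f(y)$, where we first draw $z$ from
$\delta_{\pi\mu^x}e^{h_N\cA}$ and then $y$ from $z^{\otimes N}$. Since
$\EE\|\mu^y-z\|^2\le C/N$, the measure $\mu^y$ is close to $\pi\mu^x$ in
probability, uniformly in $x$. Apply Proposition \ref{equi}.
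\end{proof}

\subsection{The proof of Theorem \ref{mix}}

(i) Let $0<\ep<t$ and $0\le f\le1$. By Lemma \ref{lyap}, Lemma \ref{factor} and
\eqref{two},
\[
\xi_NP_{Nt}f=\hat\xi_N\,Q^N_{N(t-\ep)}e^{h_N\cA}\sR_\ep f+o(1),
\]
uniformly in $f$, and likewise for $\xi'_N$. Since $0\le\sR_\ep f\le1$,
\[
\|\xi_NP_{Nt}-\xi'_NP_{Nt}\|_{\TV}\le
\|\hat\xi_Ne^{(t-\ep)\cA}-\hat\xi'_Ne^{(t-\ep)\cA}\|_{\TV}+o(1).
\]
For the reverse bound, take $f=(e^{h_N\cA}g)\circ S_{-Nt}\pi$ with $0\le g\le1$.
Then \eqref{two} gives $\xi_NP_{Nt}f=\hat\xi_Ne^{(t+h_N)\cA}g+O(N^{-1/2})+o(1)$,
uniformly in $g$. The map $t\mapsto\delta_ze^{t\cA}$ is continuous in total
variation on $(0,\infty)$, uniformly in $z$. Letting $N\to\infty$ and then
$\ep\to0$ proves (i).

(ii) By A2, the strong Markov property and \eqref{exit}, for each $\ep>0$,
\begin{equation}\label{arrive}
\inf_x\PP_x(\mu^N_{\ep N}\in\cK_1)\longrightarrow1.
\end{equation}
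In particular, $\Pi_N(\mu^x\in\cK_1)\to1$. For smooth $f$ and fixed $T$,
invariance and \eqref{two} give
\[
\hat\Pi_Nf=\hat\Pi_NQ^N_{NT}f+o(1)=m(f)+O(e^{-cT})+o(1).
\]
So $\hat\Pi_N\to m$ weakly, and hence $\hat\Pi_Ne^{t\cA}\to m$ in total
variation.

Apply (i) with $\xi'_N=\Pi_N$ and $\xi_N=\delta_x$, where $\mu^x\to z$. This
shows that the lower limit in (ii) is at least $\mathbf d(t)$. Apply it again at
time $t-\ep$, with $\xi_N=P_{\ep N}(x,\cdot)$ and arbitrary $x=x^N$; this is
allowed by \eqref{arrive}. By convexity, the upper limit is at most
$\mathbf d(t-\ep)$. Let $\ep\to0$. \qed

\section{Proof of Theorem \ref{spec}}

Let $P^U_t$ be the killed semigroup, acting on bounded functions with the
supremum norm. It has a bounded kernel for $t>0$. So it is compact, and its left
generalized eigenvectors for nonzero eigenvalues are finite measures. Let $\sT$
be $P^U_t$ at time $t=N$. Let $\cN$ be the left spectral subspace of $\sT^2$ for
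the eigenvalues outside the circle $\mathcal C=\{|\zeta|=e^{-2\Lambda}\}$. This
is also the left spectral subspace of $L^U_N$ for
$\operatorname{Re}\lambda>-\Lambda/N$. We write $\|\nu\|_1$ for the total mass
of $|\nu|$.

Choose $\eta>0$ with $\cK_{3\eta}\subset U$. Let $\chi$ be a smooth function of
$W$, with values in $[0,1]$, equal to $1$ for $W\le\eta$ and to $0$ for
$W\ge2\eta$.

\medskip\noindent\textbf{Step 1. Localization.}
Let $\ep_N$ be the supremum over $x$ of the probability that the process
survives until time $N$ without visiting $\cK_{\eta/2}$. Then $\ep_N\to0$. This
follows from \eqref{moment} if $\overline U\subset\cB$, and from A2 if $U=\cP$.
By the Markov property and \eqref{exit},
\begin{equation}\label{out}
\sup_x\sT^n(x,\{W>\eta\})\le\ep_N^n+CnNe^{-cN},\qquad n\ge1.
\end{equation}
Also by \eqref{exit}, a process started in $\cK_{2\eta}$ is killed before time
$2N$ with probability $o(1)$.

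\medskip\noindent\textbf{Step 2. Approximation in operator norm.}
For $g\in C(\Sigma)$ and bounded $f$, define the contractions
\[
\sE g=\sT\big[\chi\cdot(e^{h_N\cA}g)\circ\pi\big],\qquad
\sR f(z)=\int\sT f\,dz^{\otimes N},
\]
where $\sT f$ is extended by zero outside the domain. We claim that
\begin{equation}\label{norm}
\|\sT^2-\sE\sR\|\to0,\qquad\|\sR\sE-Q^N_{2N}\|\to0.
\end{equation}
By Step 1, $\sT^2f=\sT[\chi\,\sT f]+o(1)\|f\|_\infty$. On the support of $\chi$,
Lemma \ref{factor} and Step 1 give
$\sT f=(e^{h_N\cA}\sR f)\circ\pi+o(1)\|f\|_\infty$. This proves the first limit.
Next, Step 1 and \eqref{two} give
\[
\sR\sE g(z)=\int Q^N_{2N}e^{h_N\cA}g(\pi\mu^x)\,z^{\otimes N}(dx)
+o(1)\|g\|_\infty.
\]
The operator $e^{2\cA}$ maps bounded functions boundedly into $C^2$, so the
second limit follows.

\medskip\noindent\textbf{Step 3. The spectral subspace.}
The operators $Q^N_{2N}$ belong to the norm compact family
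$\{e^{rV}e^{2\cA}:0\le r\le\tau\}$. No member of this family has spectrum on
$\mathcal C$. Each has the same spectral projection $\mathsf P_{\cF}$, with
range $\cF$, for the exterior of $\mathcal C$. So their resolvents are uniformly
bounded on $\mathcal C$. We use \eqref{norm} and the identity
\[
(\zeta-\sE\sR)^{-1}=\zeta^{-1}\big(I+\sE(\zeta-\sR\sE)^{-1}\sR\big).
\]
They show that the resolvents of $\sR\sE$, $\sE\sR$ and $\sT^2$ are uniformly
bounded on $\mathcal C$ for large $N$.

The operators $\sE\sR$ and $\sR\sE$ have the same nonzero eigenvalues with the
same multiplicities, and projections that are close in norm have equal rank.
Hence $\dim\cN=m_0$. Integrating the identity over $\mathcal C$ shows that the
spectral projection of $\sT^2$ for the exterior of $\mathcal C$ is
\begin{equation}\label{proj}
\sE\,(Q^N_{2N}|_{\cF})^{-1}\mathsf P_{\cF}\,\sR+o(1)
\end{equation}
in operator norm.

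Fix a norm on $\cF$, and put $\tilde Jf=\chi J_Nf$. We claim that, for large $N$
and all $\nu\in\cN$,
\begin{equation}\label{pair}
\|\nu\|_1\le C\sup_{f\in\cF,\,\|f\|\le1}|\nu(\tilde Jf)|,\qquad
|\nu|(W>\eta)\le N^{-2}\|\nu\|_1.
\end{equation}
For the first inequality, write $\nu=\nu'\sT$ with $\nu'\in\cN$. By
\eqref{proj},
\[
\|\nu\|_1\le\|\nu'\|_1\le C\sup_{f\in\cF,\,\|f\|\le1}|\nu'(\sE f)|.
\]
Moreover, $\nu'(\sE f)=\nu(\chi\cdot(e^{h_N\cA}f)\circ\pi)
=\nu(\tilde Jf)+o(1)\|\nu\|_1\|f\|$ for $f\in\cF$. The error can be absorbed on
the left.

For the second inequality, put
\[
\nu_n=-\frac1{2\pi i}\oint_{\mathcal C}\zeta^{-n}\,
\nu(\zeta-\sT^2)^{-1}d\zeta.
\]
Then $\nu=\nu_n\sT^{2n}$ and $\|\nu_n\|_1\le Ce^{2\Lambda n}\|\nu\|_1$. Apply
\eqref{out} to $\sT^{2n}$ with $n=\lceil\log N\rceil$. Since $\ep_N\to0$, this
gives the claim.

\medskip\noindent\textbf{Step 4. Reduction to a matrix.}
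For $f\in\cF$, the function $\tilde Jf$ is smooth and compactly supported in the
domain. The difference $L_N\tilde Jf-\tilde J(V+\cA/N)f$ is $O(\|f\|)$
everywhere. By \eqref{inter}, it is $O(N^{-2}\|f\|)$ on $\{W\le\eta\}$. So the
second part of \eqref{pair} gives
\[
(\nu L^U_N)(\tilde Jf)=\nu\big(\tilde J(V+\cA/N)f\big)
+O(N^{-2})\|\nu\|_1\|f\|,\qquad\nu\in\cN.
\]
By the first part of \eqref{pair} and the equality of dimensions,
$\nu\mapsto\nu\circ\tilde J$ is an isomorphism of $\cN$ onto the dual of $\cF$,
with uniformly bounded inverse. Hence the action of $L^U_N$ on $\cN$ is similar
to the transpose of a matrix
\[
(V+\cA/N)|_{\cF}+O(N^{-2}).
\]
Decompose $\cF$ into eigenspaces of $V$. At a point whose distance from its
spectrum is at least $\delta/N$, with $\delta\le1$, the resolvent of
$(V+\cA/N)|_{\cF}$ has norm at most $CN\delta^{-p}$. Take $\delta=C'N^{-1/p}$
with $C'$ large. A perturbation of size $O(N^{-2})$ cannot then move an
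eigenvalue across the circles of radius $\delta/N$ around the unperturbed
eigenvalues. This proves the theorem. \qed

\section{Examples}

\begin{example}[The mean-field $O(n)$ model]
Let $M=\mathbb S^{n-1}$, $n\ge2$, and $K(x,y)=\kappa(y-(x\cdot y)x)$ with
$\kappa>n$. Let $r(a)$ be the mean of $x_1$ under the density proportional to
$e^{ax_1}$. We use the following facts from \cite{FL}. The free energy is a
strict Lyapunov function for \eqref{MV}. The stationary solutions are the
uniform measure and the densities $q_u\propto e^{a\,u\cdot x}$,
$u\in\mathbb S^{n-1}$, where $a$ is the positive solution of $a=\kappa r(a)$.
Finally, $r'(a)<r(a)/a$.

Let $\Sigma=\{q_u\}$. The linearization at $q_u$ is symmetric in a weighted
$H^{-1}$ scalar product. Its quadratic form is minus the Hessian of the free
energy, which is
\[
\int w^2/q_u-\kappa\Big|\int xw\Big|^2,\qquad\int w=0.
\]
The covariance matrix of $q_u$ has eigenvalue $r(a)/a=1/\kappa$ on $u^\perp$,
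and $r'(a)<1/\kappa$ along $u$. By the Cauchy--Schwarz inequality, the Hessian
is nonnegative with kernel $T_{q_u}\Sigma$. So A1 holds.

At the uniform measure, the linearization has eigenvalue $(n-1)(\kappa/n-1)>0$
on the first spherical harmonics, and negative eigenvalues on the others. The
Lyapunov function gives the remaining conditions of Proposition \ref{crit}, so
A2 holds.

By $O(n)$ symmetry, $\cA=D\Delta_{\mathbb S^{n-1}}$ for some $D>0$. The slow
eigenvalues of $L_N$ are therefore $-Dj(j+n-2)/N+O(N^{-2})$, $j\ge0$. In
particular, the gap is $(n-1)D/N+O(N^{-2})$, which sharpens the order of
magnitude found in \cite{BM}.

For $n=2$, write $q$ for $q_u$ and $D\Theta(q)w=\int\psi w$. This linear form
annihilates the range of the linearization and equals $1$ on $-q'$. So
$(q\psi')'$ is a multiple of $q'$, and $\int\psi'q=1$. Solving gives
\[
D=\int(\psi')^2q=\big(1-I_0(a)^{-2}\big)^{-1},
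\]
where $I_0$ is the modified Bessel function. This is the constant of \cite{BGP}
in our normalization.
\end{example}

\begin{example}[Oscillators without symmetry]
On the circle, let $K_0(x,y)=\omega+\kappa\sin(y-x)$ with $\omega>0$ and
$\kappa>2$. This is the previous example in a rotating frame. Now $\Sigma$ is a
limit cycle, and A1 and Proposition \ref{crit} apply, with the uniform measure
$e$ as the only stationary solution.

Let $K$ be any smooth kernel sufficiently close to $K_0$ in a high $C^j$ norm.
This includes active rotators, $K=K_0-\epsilon\sin x$, and the Sakaguchi kernel
$\omega+\kappa\sin(y-x+\epsilon)$, for small $\epsilon$. The cycle and the
hyperbolic stationary solution persist by the implicit function theorem, so A1
holds.

The conditions of Proposition \ref{crit} persist too. Inequality \eqref{cone}
below holds, for all $K$ near $K_0$, in a fixed ball of radius $\delta_0$ around
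$e$. So a solution that stays in this ball for all large times converges to the
perturbed stationary solution, and one that stays there for all real times is
constant. Let $\cU\subset\cB$ be the compact set defined for $K_0$ in Step 4 of
the Appendix. By compactness and continuous dependence, there is a smaller ball
around $e$ such that the following holds for $K$ close enough to $K_0$. Every
solution enters the smaller ball or the basin of the perturbed cycle. A solution
that starts in the smaller ball and leaves the larger one does so near $\cU$,
and hence in that basin. This gives conditions (1) and (3).

Thus Corollary \ref{cycle} applies in full to all these kernels.
\end{example}

\section{Appendix}

\subsection*{Proof of Proposition \ref{crit}}

\textbf{Step 1.} Let $y_t=\mu^N_t-S_t\mu^N_0$. By It\^o's formula and
\eqref{energy}, the drift of $\|y_t\|^2$ is at most $C\|y_t\|^2+C/N$, and its
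bracket grows at rate at most $C\|y_t\|^2/N$. So
$\exp(Ne^{-C't}\|y_t\|^2-C't)$ is a supermartingale for large $C'$. Hence
\begin{equation}\label{finite}
\sup_x\PP_x\Big(\sup_{t\le T}\|y_t\|>\delta\Big)\le C_Te^{-c_T\delta^2N}.
\end{equation}

\textbf{Step 2.} Fix a neighbourhood $O$ of $\Sigma$, and let $\sigma$ be its
hitting time. Call $\mu\in\cP$ \emph{good} if $\sigma/N\to0$ in probability
along every sequence of initial configurations with $N\to\infty$ and
$\mu^x\to\mu$. Points of $\Sigma$ are good. Since $\cP$ is compact, it is enough
to show that every point is good.

Let $\cK$ be a compact set of good points. Suppose that there are stopping times
$\vartheta_N$ such that $\vartheta_N/N\to0$ and
$\dist(\mu^N_{\vartheta_N},\cK)\to0$ in probability. Then $\sigma/N\to0$ in
probability, by the strong Markov property and compactness. In particular, $\mu$
is good if $\dist(S_t\mu,\cK)\to0$: use \eqref{finite} with deterministic times
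$\vartheta_N$ that tend to infinity slowly. By condition (1), it remains to show
that each $e_j$ is good.

\textbf{Step 3.} Fix $e=e_j$ and let $\mathcal L=DV(e)$. This operator generates
a compact analytic semigroup on $H_0$. Let $P_+$ and $P_-$ be its unstable and
stable projections. Define the bounded quadratic forms
\[
\Xi_+(y)=\int_0^\infty\|e^{-t\mathcal L}P_+y\|^2dt,\qquad
\Xi_-(y)=\int_0^\infty\|e^{t\mathcal L}P_-y\|^2dt.
\]
For $y=\mu-e$, set $\Xi(\mu)=\Xi_+(y)-\beta\,\Xi_-(y)$, with $0<\beta\le1$.

The measure $e$ has a positive density and $P_+\ne0$. As in the proof of
Lemma \ref{poisson}, this gives $A\Xi_+(e)>0$. Choose $\beta$ so small that
$A\Xi\ge c$ near $e$. We have $V(\mu)=\mathcal Ly-\dv(b[y]y)$, and
\[
\|\dv(b[y]y)\|\le C\|y\|\,\|y\|_{H^{1-s}}=o(\|y\|)
\]
as $\mu\to e$ in $\cP$. So, in a closed ball of small radius $\delta_0$ around
$e$,
\begin{equation}\label{cone}
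V\Xi\ge\|P_+y\|^2+\beta\|P_-y\|^2-o(\|y\|^2)\ge c\|y\|^2.
\end{equation}
In this ball, $L_N\Xi\ge c(\|y\|^2+1/N)$ and $|\Xi|+G(\Xi,\Xi)\le C\|y\|^2$.

Let $\varphi(u)=\operatorname{arsinh}(Nu/R)$. Then
$\varphi'(u)=(u^2+R^2/N^2)^{-1/2}$ and $|\varphi''|\le N\varphi'/R$. For a large
fixed $R$, formula \eqref{chain} gives
\[
L_N\varphi(\Xi)\ge\tfrac c2\,\varphi'(\Xi)\,(\|y\|^2+1/N)\ge c'>0
\]
in the ball. Since $|\varphi(\Xi)|\le C\log N$, the exit time $\vartheta_N$ from
the open ball satisfies $\EE\vartheta_N\le C\log N$.

\textbf{Step 4.} Suppose that $e_1,\dots,e_{j-1}$ are good. Let $\cU_T$ be the
set of endpoints of solutions in $\cP$ that stay in the closed ball during a
time interval of length $T$ and end on its boundary. These sets are compact and
decrease to a set $\cU$. Each point of $\cU$ has a backward solution that stays
in the ball. By \eqref{cone}, $\|y\|^2$ is integrable along that solution. It is
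also uniformly continuous, so the solution tends to $e$ as $t\to-\infty$. By
conditions (1) and (3), its forward limit is $\Sigma$ or some $e_i$ with $i<j$.
So all points of $\cU$ are good.

Now let $\mu^N_0\to e$ and fix $T$. By \eqref{finite} and Step 3,
$T+1\le\vartheta_N\le N$ with probability tending to one. Apply \eqref{finite}
on intervals of length $T+1$, with a union bound over the integer starting times
up to $N$. With probability tending to one, the path on
$[\vartheta_N-T,\vartheta_N]$ is then within $o(1)$ of a solution of \eqref{MV}.
By compactness, $\dist(\mu^N_{\vartheta_N},\cU_T)\to0$ in probability. Since $T$
is arbitrary, the same holds with $\cU$ in place of $\cU_T$. By Step 2, $e_j$ is
good. Induction on $j$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Ba} S. Banerjee, Metastability and sharp propagation-of-chaos
thresholds for mean-field interacting diffusions on the circle,
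arXiv:2610.08755.

\bibitem{BM} S. Becker and A. Menegaki, Spectral gap in mean-field $O(n)$
models, Comm. Math. Phys. 380 (2020).

\bibitem{BZ} G. Ben Arous and O. Zeitouni, Increasing propagation of chaos for
mean field models, Ann. Inst. H. Poincar\'e Probab. Statist. 35 (1999).

\bibitem{BGP} L. Bertini, G. Giacomin and C. Poquet, Synchronization and random
long time dynamics for mean-field plane rotators, Probab. Theory Related Fields
160 (2014).

\bibitem{CC} S. Chan-Ashing and Q. Cormier, Metastable confinement of particle
systems near linearly stable McKean--Vlasov equilibria, arXiv:2610.13655.

\bibitem{Cr} M. Cranston, Gradient estimates on manifolds using coupling,
J. Funct. Anal. 99 (1991).

\bibitem{DT} F. Delarue and A. Tse, Uniform in time weak propagation of chaos on
the torus, Ann. Inst. H. Poincar\'e Probab. Statist. 61 (2025).

\bibitem{Eb} A. Eberle, Reflection couplings and contraction rates for
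diffusions, Probab. Theory Related Fields 166 (2016).

\bibitem{EK} S. N. Ethier and T. G. Kurtz, Markov Processes: Characterization
and Convergence, Wiley, 1986.

\bibitem{FL} A. Frouvelle and J.-G. Liu, Dynamics in a kinetic model of oriented
particles with phase transition, SIAM J. Math. Anal. 44 (2012).

\bibitem{Ga} P. Gaspard, Trace formula for noisy flows, J. Stat. Phys. 106
(2002).

\bibitem{GPPP} G. Giacomin, K. Pakdaman, X. Pellegrin and C. Poquet, Transitions
in active rotator systems: invariant hyperbolic manifold approach, SIAM J. Math.
Anal. 44 (2012).

\bibitem{GPS} G. Giacomin, C. Poquet and A. Shapira, Small noise and long time
phase diffusion in stochastic limit cycle oscillators, J. Differential Equations
264 (2018).

\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, Asymptotic coupling
and a general form of Harris' theorem with applications to stochastic delay
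equations, Probab. Theory Related Fields 149 (2011).

\bibitem{He} D. Henry, Geometric Theory of Semilinear Parabolic Equations,
Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Ka} G. S. Katzenberger, Solutions of a stochastic differential equation
forced onto a manifold by a large drift, Ann. Probab. 19 (1991).

\bibitem{Ke} W. S. Kendall, Nonnegative Ricci curvature and the Brownian
coupling property, Stochastics 19 (1986).

\bibitem{La} D. Lacker, On a strong form of propagation of chaos for
McKean--Vlasov equations, Electron. Commun. Probab. 23 (2018).

\bibitem{LP} E. Lu\c con and C. Poquet, Periodicity and longtime diffusion for
mean field systems in $\mathbb R^d$, arXiv:2107.02473.

\bibitem{PSV} G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, Martingale
approach to some limit theorems, Duke Turbulence Conference, Duke Univ. Math.
Ser. III, 1977.

\bibitem{PR} A. Pikovsky and S. Ruffo, Finite-size effects in a population of
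interacting oscillators, Phys. Rev. E 59 (1999).

\bibitem{RSX} M. R\"ockner, X. Sun and Y. Xie, Strong convergence order for
slow-fast McKean--Vlasov stochastic differential equations, Ann. Inst.
H. Poincar\'e Probab. Statist. 57 (2021).

\bibitem{Sc} M. Scheutzow, Periodic behavior of the stochastic Brusselator in
the mean-field limit, Probab. Theory Related Fields 72 (1986).

\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos, Lecture Notes in
Math. 1464, Springer, 1991.

\bibitem{Ts} A. B. Tsybakov, Introduction to Nonparametric Estimation, Springer,
2009.

\end{thebibliography}

\end{document}
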